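\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}

\begin{document}

\title{Fractional and exact completion thresholds for Sudoku}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider sparse partial Sudoku with $h\times w$ boxes. Dukes and Nimegeers proved that density below $1/101$ guarantees a fractional completion when $h$ and $w$ are large. We show that density $1/12$ suffices for all $h$ and $w$, and that any smaller density guarantees an exact completion when $h$ and $w$ are large. We also construct partial Sudoku of density less than $0.227$ with no fractional completion. Hence the Sudoku analog of the Daykin--H\"aggkvist conjecture is false.
\end{abstract}

\maketitle

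\section{Introduction}

A \emph{partial latin square} of order $n$ is an $n\times n$ array in which some cells hold one of $n$ symbols, with no symbol repeated in a row or column. It is a \emph{latin square} if all cells are filled. A \emph{completion} is a latin square obtained by filling the empty cells.

Daykin and H\"aggkvist \cite{DH} conjectured that a completion exists whenever each row, column and symbol is used at most $n/4$ times. By an example of Wanless \cite{Wanless}, the constant $1/4$ cannot be increased. Early linear bounds, such as those of Chetwynd and H\"aggkvist \cite{CH} and Bartlett \cite{Bartlett}, came from trades. Barber, K\"uhn, Lo, Osthus and Taylor \cite{BKLOT} reduced the problem for large $n$ to a fractional relaxation. The constant then rose to about $0.04$ (Bowditch and Dukes \cite{BD}), to $0.08$ (Yu and Feng \cite{YF}), to anything below $1/5$ (He and Cheng \cite{HC}), and to $0.231$ (Allsop, Bowtell, Lesgourgues and Petrova \cite{ABLP}).

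Now let $n=hw$, where $h,w\ge2$. Divide the rows into $w$ \emph{bands} of $h$ rows, and the columns into $h$ \emph{stacks} of $w$ columns. A band and a stack meet in a \emph{box}. A \emph{partial Sudoku of type $(h,w)$} is a partial latin square with no symbol repeated in a box, and its completions must have this property too. A \emph{fractional completion} assigns to each empty cell a convex combination of symbols, so that every symbol has total weight one in every row, column and box. Following Dukes and Nimegeers \cite{DN}, a partial Sudoku is \emph{$\epsilon$-dense} if
\begin{itemize}
\item no row, column or box has more than $\epsilon n$ filled cells; and
\item no symbol occurs more than $\epsilon h$ times in a band, or more than $\epsilon w$ times in a stack.
\end{itemize}
They proved that a fractional completion exists if $\epsilon<1/101$ and $h,w$ are sufficiently large, and left open whether such a result holds for exact completion. Our main result is of that kind, and has a larger constant.

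\begin{thm}\label{thm:exact}
Let $\epsilon<1/12$. If $h$ and $w$ are sufficiently large, then every $\epsilon$-dense partial Sudoku of type $(h,w)$ has a completion.
\end{thm}

No relation between $h$ and $w$ is assumed. For the fractional problem, they need not even be large.

\begin{thm}\label{thm:frac}
For all $h,w\ge2$, every $\frac1{12}$-dense partial Sudoku of type $(h,w)$ has a fractional completion. Moreover, all weights in the empty cells can be taken to be at most $4/n$.
\end{thm}

It is natural to hope that the right constant is $1/4$, as conjectured for latin squares. This turns out to be false.

\begin{thm}\label{thm:barrier}
If $h$ and $w$ are multiples of $3808$, then there is a $\frac{27}{119}$-dense partial Sudoku of type $(h,w)$ with no fractional completion.
\end{thm}

Since $27/119<0.227<0.231$, the threshold for Sudoku is strictly smaller than the threshold for latin squares. We do not determine its value.

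The paper is organized as follows. Section~\ref{sec:setup} sets up notation and collects some tools. In Section~\ref{sec:frac}, we solve the cell and box constraints directly and handle rows and columns by duality. Normalizing a dual weighting by a minimum-weight matching is the method of He and Cheng \cite{HC} for latin squares, and a related normalization appears in \cite{ABLP}. Here we use matchings with bounded entries, one for each band and each stack. In Section~\ref{sec:exact}, we round the fractional solution and repair the errors. The repairs use a random algebraic template in the manner of Keevash \cite{Keevash}, with trades on $2\times2$ subsquares as in \cite{CH,Bartlett}. Section~\ref{sec:barrier} proves Theorem~\ref{thm:barrier}, and the last section has some concluding remarks.

\section{Preliminaries and set-up}\label{sec:setup}

\subsection{Edges and tiles}

We use the decomposition model of \cite{DN}. An \emph{edge} is a cell, a row-symbol pair, a column-symbol pair or a box-symbol pair. A \emph{tile} $(i,c,k)$ represents placing symbol $k$ in row $i$ and column $c$. It contains one edge of each of the four types, and a partial Sudoku $S$ is a set of edge-disjoint tiles. An edge is \emph{free} if it lies in no tile of $S$, and a tile is \emph{available} if its four edges are free. A fractional completion is then a nonnegative weighting of the available tiles with total weight one at each free edge.

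The letters $a$, $b$ and $k$ denote bands, stacks and symbols. When a band or stack is understood, $i$ ranges over its $h$ rows and $j$ over its $w$ columns. Note that a symbol occurs in equally many rows and boxes of a band, and in equally many columns and boxes of a stack.

\subsection{Tools for rounding}

The first two results are quoted. The second is the case $r=4$, $\beta=1/2$ of the `nibble with reserves' of Delcourt and Postle \cite{DP1}, as stated in \cite[Theorem 2.8]{DP2}.

\begin{lemma}[Beck and Fiala \cite{BF}]\label{lem:BF}
Let $\mathcal F$ be a family of subsets of a finite set $V$, with each element in at most $t$ of them. For every $x:V\to[0,1]$ there is $Y\subseteq V$ such that $|Y\cap F|$ is within $t$ of $\sum_{v\in F}x(v)$ for all $F\in\mathcal F$.
\end{lemma}

\begin{lemma}[Delcourt and Postle]\label{lem:nibble}
There is $\alpha\in(0,1)$ such that the following holds for all large $D$. Let $H$ be a $4$-uniform hypergraph with codegrees at most $D^{1/2}$ which is the edge-disjoint union of $H_1$ and $H_2$, and put $U=V(H_1)\cap V(H_2)$. Suppose that
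\begin{itemize}
\item every edge of $H_2$ has exactly one vertex in $U$;
\item all degrees in $H_1$, and the degrees in $H_2$ of vertices outside $U$, are at most $D$; and
\item each vertex of $U$ has degree at least $D-D^{1/2}$ in $H_1$ and at least $D^{1-\alpha}$ in $H_2$.
\end{itemize}
Then $H$ has a matching covering $U$.
\end{lemma}

Haxell \cite{Haxell} proved that if the vertices of a graph of maximum degree at most $\Delta$ are partitioned into nonempty classes of size at least $2\Delta$, then some independent set meets every class. We use this in the following form.

\begin{lemma}\label{lem:choice}
Suppose each of finitely many tasks has a random option, drawn from a finite set with rational probabilities, and that each option involves at most $m$ resources. Let $x_\rho$ be the expected number of tasks whose option involves resource $\rho$. Then one option can be chosen for each task so that every $\rho$ is involved at most $\lceil 2mx_\rho\rceil$ times.
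\end{lemma}

\begin{proof}
Split $\rho$ into $\lceil 2mx_\rho\rceil$ tokens, and let an option take a uniformly random token from each of its resources. Each token is taken at most $1/(2m)$ times in expectation. Represent each task by a class of $N$ equally likely outcomes, where $N$ is a common denominator. Join outcomes of different tasks if they share a token. All degrees are at most $N/2$, so Haxell's theorem applies.
\end{proof}

\begin{lemma}\label{lem:chords}
Consider a loopless multidigraph in which every vertex has equal indegree and outdegree. One can add pairs of opposite arcs, called \emph{chords}, so that no degree more than triples and the result decomposes into directed cycles of length two or three.
\end{lemma}

\begin{proof}
Decompose the arcs into directed cycles. Triangulate each longer cycle in a zigzag, so that each of its vertices is in at most three triangles.
\end{proof}

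\section{Fractional completion}\label{sec:frac}

In this section, $\epsilon=1/12$, $M=5/2$, and $S$ is $\epsilon$-dense. Let $E$, $R$, $C$, $B$ be the indicator functions of the free cells, row-symbol edges, column-symbol edges and box-symbol edges. We write $\E_i$, $\E_j$, $\E_b$, $\E_k$ for averages over the whole range of the subscript, and $\E_x=\E_i\E_j$ for the average over all cells $x=(i,j)$ of a box.

\subsection{Biases}

A \emph{bias} is a pair of functions $\mu$ on row-symbol edges and $\nu$ on column-symbol edges. They take values in $[0,M]$, vanish on edges that are not free, and satisfy
\[
\E_i\,\mu(i,k)=\E_k\,\mu(i,k)=1,\qquad \E_j\,\nu(j,k)=\E_k\,\nu(j,k)=1
\]
in every band and every stack, respectively.

\begin{lemma}\label{lem:bias}
The biases form a nonempty polytope.
\end{lemma}

\begin{proof}
Take $ph$ rows of a band and $qn$ symbols, where $p+q>1$. The number of free edges between them is at least
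\[
\min(p,q)\,(\max(p,q)-\epsilon)\,hn\ \ge\ \tfrac5{12}(p+q-1)\,hn .
\]
Since $\frac5{12}M>1$, the max-flow min-cut theorem supplies $\mu$. The same argument gives $\nu$.
\end{proof}

\subsection{Filling one box}

Fix a bias and a box. Let $\beta\le\epsilon$ be the proportion of filled cells in the box. For a symbol $k$, let $\tau_k,\tau'_k\le\epsilon$ be the proportions of the rows and of the columns through the box that contain $k$. Define the following functions of a cell $x=(i,j)$ and a symbol $k$:
\[
A=EBRC,\qquad \bar A=EB(1-RC),\qquad \omega=\mu(i,k)+\nu(j,k).
\]
For an empty cell $x$ and a symbol $k$ missing from the box, we have
\begin{equation}\label{eq:avail}
\E_kA\ge\tfrac34,\qquad \E_xA\ge(1-\tau_k)(1-\tau'_k)-\beta\ge\tfrac34,\qquad \E_k\bar A,\ \E_x\bar A\le2\epsilon .
\end{equation}
The amounts of $\omega$ lost on unavailable tiles are
\begin{align*}
D(x)&=2-\E_kA\omega=\E_k\,\mu(1-BC)+\E_k\,\nu(1-BR),\\
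D'(k)&=2-\E_xA\omega=\E_x\,\mu(1-EC)+\E_x\,\nu(1-ER).
\end{align*}
We compensate for them with functions $\lambda$ on the empty cells and $\lambda'$ on the missing symbols, both zero elsewhere, such that
\begin{equation}\label{eq:system}
\lambda(x)\,\E_kA=D(x)+\E_k\bar A\lambda',\qquad
\lambda'(k)\,\E_xA=D'(k)+\E_x\bar A\lambda .
\end{equation}
By \eqref{eq:avail}, this is the fixed-point equation of a contraction in the $\infty$-norm that preserves nonnegativity. So it has a unique solution, which is nonnegative and depends continuously on the bias.

By \eqref{eq:system}, the average of $A(\omega+\lambda+\lambda')$ is $2+\E_k\lambda'$ at each empty cell and $2+\E_x\lambda$ at each missing symbol. There are equally many empty cells and missing symbols, so $\E_k\lambda'=\E_x\lambda$. Call this number $\Lambda$, and put
\[
X=\frac{A(\omega+\lambda+\lambda')}{2+\Lambda}.
\]
Doing this in every box gives a weighting $X/n$ of the available tiles. The \emph{load} of an edge is the total weight of the tiles containing it. Every free cell and every free box-symbol edge has load one.

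To estimate the other loads, let $y_i=\E_k\,\mu(1-B)$ and $z_k=\E_x\,\mu(1-E)$. Both are at most $M\beta$. They are smaller on average over the boxes of a band:
\begin{equation}\label{eq:yz}
\E_b\,y_i\le\epsilon,\qquad \E_b\,z_k\le\epsilon .
\end{equation}
This is because each symbol is in at most $\epsilon h$ boxes of the band, and each row has at most $\epsilon n$ filled cells.

\begin{lemma}\label{lem:box}
We have $1.7\beta\le\Lambda\le4/7$ and $X\le4$. Also,
\begin{align}
\E_j\,\lambda(i,j)&\le\tfrac13+\tfrac43(y_i+\beta)+\tfrac19\Lambda,\label{eq:lam}\\
\lambda'(k)\,\E_xA&\le\tfrac95(\tau_k+\tau'_k)+z_k+\tfrac52\beta.\label{eq:lamp}
\end{align}
\end{lemma}

\begin{proof}
We have $\E_x\,ED\le4\epsilon$. Averaging the first equation of \eqref{eq:system} gives $\frac34\Lambda\le4\epsilon+2\epsilon\Lambda$, so $\Lambda\le4/7$. Next, $D(x)\ge\E_k\,\omega(1-B)$. The right side averages to $2\beta$ over all cells, and the filled cells contribute at most $2M\beta^2$ to this. Since $\E_kA\le1-\beta$, we get $\Lambda\ge\beta(2-5\beta)/(1-\beta)\ge1.7\beta$.

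Let $P$ be the largest average of $\lambda$ along a row or column of the box, and let $P'=\max\lambda'$. Along row $i$, we have
\[
\E_j\,ED\le(y_i+\epsilon)+(\beta+\epsilon),\qquad
\E_j\E_k\,\bar A\lambda'\le\epsilon P'+\epsilon\Lambda .
\]
For a missing symbol $k$, we have
\[
D'(k)\le(z_k+\tau'_k)+(M\beta+\tau_k),\qquad \E_x\,\bar A\lambda\le(\tau_k+\tau'_k)P .
\]
Substitute these, and the corresponding bounds for columns, into \eqref{eq:system}. This gives $9P\le\frac{11}2+P'+\frac47$ and $9P'\le7+2P$, whence $P\le4/5$ and $P'\le1$. The same substitutions now yield \eqref{eq:lam} and \eqref{eq:lamp}. Finally, $\lambda\le\frac43(4\epsilon M+2\epsilon)=\frac43$, so $X\le\frac12(5+\frac43+1)<4$.
\end{proof}

\subsection{Loads on rows and columns}

\begin{prop}\label{prop:loads}
A free row-symbol edge $(i,k)$ has load at least one if $\mu(i,k)=M$, and at most one if $\mu(i,k)=0$. The same holds for column-symbol edges and $\nu$.
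\end{prop}

\begin{proof}
By symmetry, we consider only rows. The load is $\E_b\E_jX$. Suppose $\mu(i,k)=M$. Since $\Lambda\le4/7$ in every box, the load is at least
\[
\tfrac7{18}\,\E_b\E_j\,EBC(M+\nu)\ \ge\ \tfrac7{18}\Bigl(\tfrac{11}{12}\bigl(\tfrac{11}{12}M+1\bigr)-\tfrac1{12}\cdot2M\Bigr)=\tfrac{5243}{5184}>1 .
\]

Now suppose $\mu(i,k)=0$. The number $\tau=\tau_k$ is the same for all boxes of the band, and a proportion $1-\tau$ of them are missing $k$. Only these contribute to the load. In such a box,
\[
(2+\Lambda)\,\E_jX\le1+\E_j\,\lambda(i,j)+(1-\tau'_k)\lambda'(k).
\]
Put $\rho=1/(\frac{10}{11}-\tau)$. By \eqref{eq:avail}, $(1-\tau'_k)/\E_xA\le\rho$. So Lemma~\ref{lem:box} gives
\[
\E_jX\le\frac{s_0+s_1\beta+\Lambda/9}{2+\Lambda}+\tfrac23y_i+\tfrac12\rho z_k,
\]
where $s_0=\frac43+\frac95\rho(\tau+\frac1{12})$ and $s_1=\frac43+\frac52\rho$. The fraction decreases with $\Lambda$, so we may replace $\Lambda$ by $1.7\beta$. It then increases with $\beta$, since $s_0<2$ and $s_1>4$. Taking $\beta=1/12$ shows that it is at most
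\[
\frac{1.461+\rho(1.8\tau+0.359)}{2.141}.
\]
We have $\rho\le\frac{132}{109}<1.212$ and $(1-\tau)\rho\le\frac{121}{109}<1.111$. Averaging over $b$ and using \eqref{eq:yz}, the load is at most
\[
\frac{1.461(1-\tau)+1.111(1.8\tau+0.359)}{2.141}+\frac{2/3+0.606}{12}.
\]
This increases with $\tau$, and at $\tau=1/12$ it is less than $0.890+0.107<1$.
\end{proof}

\subsection{Proof of the fractional result}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
For a bias, let $e(\mu,\nu)$ be the vector of loads minus one, indexed by the free row-symbol and column-symbol edges. It suffices to show that $0$ is in the convex hull of these vectors, since the corresponding average of the weightings $X/n$ is then as required. Suppose not. By compactness, there is a vector $u$ with $u\cdot e(\mu,\nu)>0$ for every bias.

Choose a bias minimizing $u\cdot(\mu,\nu)$. By linear programming duality, $u=u'+u''$, where
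\begin{itemize}
\item $u'$ is positive only where the bias is $0$, and negative only where it is $M$; and
\item $u''$ is a linear combination of the coefficient vectors of the equations defining a bias.
\end{itemize}
Proposition~\ref{prop:loads} gives $u'\cdot e\le0$. Free cells have load one, and a row has equally many empty cells and missing symbols. So $e$ sums to zero over the edges at any row. Free box-symbol edges also have load one, so $e$ sums to zero over the row-symbol edges with a given band and symbol. The same holds for columns and stacks. Hence $u''\cdot e=0$, and $u\cdot e\le0$, a contradiction.
\end{proof}

\section{Exact completion}\label{sec:exact}

Fix $\epsilon<1/12$, and let $S$ be $\epsilon$-dense. By transposing, we may assume $h\ge w$, so that $n\le h^2$. We take $\eta$ small in terms of $\epsilon$, then $\gamma$ small in terms of $\eta$, and finally $w$ large. Constants implied by $O(\cdot)$ and $\Omega(\cdot)$ may depend on $\epsilon$ and $\eta$, but not on $\gamma$, $h$ or $w$. Each random experiment below has polynomially many requirements, and each requirement fails with probability exponentially small in $h$. So all of them can be met together.

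A \emph{strip} is the intersection of a band and a column. Within a given stack, we write $(a,j)$ for the strip in band $a$ and column $j$. A strip is \emph{light} if at most $2/5$ of its cells are filled in $S$, and \emph{heavy} otherwise. In any box or column, the proportion of heavy strips is at most $5\epsilon/2<5/24$.

The plan is to plant some tiles, fill nearly all remaining cells, and then use the planted tiles for repairs. Columns and boxes are repaired first. Rows are then repaired by permuting entries within strips, which leaves columns and boxes intact.

\subsection{The planted tiles}

Form $w$ \emph{first blocks} $K_t$ of $h$ symbols each, where $t\in\Z_w$. Also form $\lfloor w/3\rfloor$ disjoint \emph{second blocks} $K'_t$, each having $3\lfloor h/w\rfloor$ symbols from every first block. We do this by placing the symbols uniformly at random into a fixed pattern. Every block has between $h$ and $3h$ symbols.

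Index the bands by $\Z_w$. For each stack $b$, take an independent random bijection $\pi_b$ from $\Z_w$ to its columns. Let $J_{a,t}$ consist of the $h$ columns $\pi_b(a+t)$. By Hoeffding's inequality, we can fix these choices so that the following hold. Here and below, $\ell\in\{2,3\}$ and the index $m$ is taken modulo $\ell$.
\begin{itemize}
\item[(T1)] Each row, column or box contains at most $1/12$ of the symbols of any block.
\item[(T2)] At most $1/12$ of the columns in $J_{a,t}$ are filled in any given row, at most $1/12$ contain any given symbol, and at most $5/24$ are heavy in band $a$.
\item[(T3)] For any rows $i_1,\dots,i_\ell$ and indices $t_1,\dots,t_\ell$, there are $h/16$ disjoint tuples of distinct symbols $k_m\in K_{t_m}$ such that each tuple lies in one second block, and $k_m$ is missing from rows $i_m$ and $i_{m+1}$.
\end{itemize}
For (T3), the pattern has at least $h/8$ disjoint tuples of suitable positions. Each of their $\ell$ coordinates is a random sample, of which at most $1/6$ is excluded.

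Let $\Gamma$ be an elementary abelian $2$-group with $3h\le|\Gamma|<6h$. Take independent uniformly random injections into $\Gamma$ from the rows of each band, from the set of stacks, and from each block. Write $\bar\imath$, $\bar c$, $\bar k$ for the resulting \emph{labels}. A column has the label of its stack, and a symbol has one label for each block containing it.

An available tile $(i,c,k)$ in a light strip of band $a$ is a \emph{candidate for layer $1$} if $k\in K_t$ and $c\in J_{a,t}$ for some $t$, and $\bar\imath+\bar c+\bar k=0$. Candidates for layer $2$ are defined in the same way using $K'_t$. Any one edge of a candidate determines the others, so the candidates for each layer are edge-disjoint.

We now thin out the candidates. Independently give each cell and each row-symbol edge color $1$ or $2$, each with probability $\eta$, and otherwise no color. Put $v=\lfloor\eta w\rfloor$. Independently for each stack and each symbol $k$, order the bands at random as $a_1,\dots,a_w$, and the columns of the stack as $j_1,\dots,j_w$.
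\begin{itemize}
\item The edges joining $k$ to the box in band $a_p$ and to column $j_p$ get color $1$ if $p\le v$, and color $2$ if $v<p\le2v$.
\item Symbol $k$ gets a \emph{spare} in strip $(a_p,j_p)$ if $2v<p\le4v$, the strip is light, and $k$ is missing from its box and column in $S$. The spare is of the \emph{first kind} if $p\le3v$, and of the \emph{second kind} otherwise.
\end{itemize}
\emph{Layer $1$} consists of its candidates whose four edges have color $1$, and similarly for \emph{layer $2$}. We write $[i,k]_1$ or $[i,k]_2$ for the tile of the indicated layer through the edge $(i,k)$, if there is one.

\begin{lemma}\label{lem:plant}
There is an outcome for which the spares can be placed in cells of their strips so that, together with $S$ and the two layers, they form a $\frac1{12}$-dense partial Sudoku $S^+$ with the following properties. In {\rm(P1)--(P4)}, all rows belong to one band, and different witnesses share no tile.
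\begin{itemize}
\item[(P1)] For distinct rows $i,i'$, there are $\Omega(n)$ symbols $k$ such that $[i,k]_1$ and $[i',k]_1$ exist.
\item[(P2)] For a cell $(i,c)$ in a light strip and a symbol $k$, there are $\Omega(h)$ tiles $(i',c,k')$ of layer $1$, with $i'\ne i$ and $k'\ne k$, such that $[i',k]_1$ and $[i,k']_1$ exist.
\item[(P3)] For distinct rows $i_1,\dots,i_\ell$ and any $t_1,\dots,t_\ell$, there are $\Omega(h)$ tuples as in {\rm(T3)} such that all $[i_{m+1},k_m]_1$ and $[i_m,k_m]_2$ exist.
\item[(P4)] Take $\ell$ tiles $(i_m,c_m,k_m)$ of one layer, with distinct rows and with distinct symbols from one block of that layer. There are $\Omega(h)$ choices of a column $c$, rows $i'_m$ and symbols $k'_m$ in that block such that
\[
(i_m,c,k'_m),\qquad(i'_m,c,k_m),\qquad(i'_m,c_m,k'_m)
\]
are $3\ell$ further tiles of that layer.
\item[(P5)] For a cell in row $i$ and a heavy strip $(a,j)$, there are $\Omega(n)$ symbols $k$ such that $[i,k]_1$ exists and $k$ has spares of the first kind at some $(a,j')$ and $(a',j)$, with $(a',j')$ light.
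\item[(P6)] Suppose $a\ne a'$, $j\ne j'$, and the four strips they determine in a stack are light. There are $\Omega(h)$ disjoint pairs of symbols $k,k'$ such that, for some $a''$, $k$ has spares of the second kind at $(a,j),(a'',j')$, and $k'$ has them at $(a'',j),(a',j')$.
\end{itemize}
\end{lemma}

\begin{proof}
We first verify (P1)--(P4) for candidates. Reveal the labels of the given rows, stacks and symbols. Then make $\delta h$ attempts to find a witness, where $\delta$ is a small absolute constant. An attempt specifies a few labels not examined before, and reveals in turn which objects carry them. Call an object \emph{acceptable} if the edges it forms with earlier objects of the witness are free, and any new strip is light.

Only $O(\delta h)$ labels are ever examined. So, if a fixed positive proportion of objects is acceptable at each stage, then each attempt succeeds with probability $\Omega(1)$ whatever happened before. By (T2), a proportion at most $\frac3{12}+\frac5{24}=\frac{11}{24}$ of the stacks is unacceptable for a tile with given row and symbol. The attempts are as follows, where $x\in\Gamma$ is chosen to make the listed labels new.

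For (P1), treat each first block separately. Reveal the symbol with label $x$, and then the stacks with labels $x+\bar\imath$ and $x+\bar\imath'$. By (T1), at least $2/3$ of the symbols are acceptable, even if we also require them to be missing from a given column and box.

For (P2), reveal the row with label $x$; a proportion at least $\frac35-\frac1{12}$ is acceptable. Next reveal the symbol with label $x+\bar c$ in the block $K_t$ for which $c\in J_{a,t}$; at least $2/3$ are acceptable. Then reveal the stacks with labels $x+\bar k$ and $x+\bar c+\bar\imath$. If these labels coincide, at least $1/12$ of the stacks are still acceptable.

For (P3), take a new tuple from (T3) and reveal the $2\ell$ labels of its symbols. With probability at least $1/2$, the stack labels needed for the $2\ell$ tiles are distinct and new. Reveal those stacks.

For (P4), reveal the stack with label $x$, which determines $c$. A proportion at least $1-\frac9{12}-\frac5{24}=\frac1{24}$ is acceptable. Next reveal the rows $i'_m$ with labels $x+\bar k_m$, for which the proportion is at least $1-\frac45-\frac1{12}$. Then reveal the symbols $k'_m$ with labels $x+\bar\imath_m$, for which it is at least $1/2$. Since $\Gamma$ has exponent two, all $3\ell$ tiles have label sum zero.

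In each case, the Chernoff bound gives $\Omega(h)$ successes. For every tile of a witness, at least two of its row, stack and symbol are new to that attempt. No two tiles of one witness share a cell, a row-symbol edge, or both stack and symbol. Hence the witnesses survive the coloring independently, each with probability $\Omega(1)$. This proves (P1)--(P4).

For (P5), the argument for (P1) gives $\Omega(n)$ symbols $k$ which are missing from the given box and column in $S$, and for which $[i,k]_1$ exists outside the given stack. This set does not depend on the orderings for that stack. With probability $\Omega(1)$, independently for each such $k$, both $a$ and $j$ have positions in $(2v,3v]$ and their partners $j',a'$ are suitable. Indeed, at most $\frac5{24}+\frac1{12}$ of the columns $j'$ are unsuitable, and then at most $\frac{10}{24}+\frac1{12}$ of the bands $a'$.

For (P6), there are at least $w/2$ bands $a''\ne a,a'$ in which both columns are light. Split the symbols into two fixed halves. Let $N_1(a'')$ count the symbols of the first half that can serve as $k$, and $N_2(a'')$ those of the second half that can serve as $k'$. For each role, at least $2n/3$ symbols are missing from the two columns and two boxes involved. So $N_1(a'')$ and $N_2(a'')$ are independent, and each is a sum of independent indicators with mean $\Omega(n/w^2)=\Omega(h/w)$. As $h\ge w$, their minimum also has mean $\Omega(h/w)$.

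A symbol serves in a given role for at most one $a''$. Thus the largest number $Z$ of disjoint pairs has mean $\Omega(h)$. Changing the orderings for one symbol changes $Z$ by at most one, and $Z\ge z$ is certified by $2z$ symbols. Talagrand's inequality \cite[Section 7.7]{AS} now gives (P6).

It remains to place the spares. By the Chernoff bound, each strip has at most $3\eta h$ colored cells and at most $3\eta h$ spares. Likewise, in each band, each symbol has at most $3\eta h$ colored row-symbol edges and at most $3\eta h$ spares. Also, each row has at most $3\eta n$ colored cells. So each spare has at least $h/2$ rows in which its cell and row-symbol edge are free and uncolored. A uniform choice uses each such edge at most $6\eta$ times, and each row at most $6\eta n$ times, in expectation. Lemma~\ref{lem:choice} with three resources per option gives an edge-disjoint placement with at most $\lceil36\eta n\rceil$ spares in each row. A symbol has at most $4v$ new tiles in a stack, so $S^+$ is $(\epsilon+40\eta)$-dense.
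\end{proof}

\subsection{An approximate completion}

We use the word \emph{line} for each of the following sets of edges:
\begin{itemize}
\item the cells of a strip, or of a \emph{segment}, which is the part of a row of band $a$ in the columns $J_{a,t}$;
\item the row-symbol edges with a given row and first block, or with a given band and symbol;
\item the box-symbol edges with a given band and symbol, or with a given stack and symbol.
\end{itemize}
Every line has $h$ or $w$ edges. Each edge of these three types is in exactly two lines, and two lines share at most one edge.

\begin{lemma}\label{lem:approx}
The partial Sudoku $S^+$ extends to a partial Sudoku $Q$ with at most $\gamma|L|$ free edges in every line $L$.
\end{lemma}

\begin{proof}
Multiply the weights from Theorem~\ref{thm:frac} for $S^+$ by $D_0=\lfloor\sqrt w\rfloor$. Apply Lemma~\ref{lem:BF} to the following sets of available tiles: those through a given edge, those through a given box-symbol edge and row, and those through a given box-symbol edge and column. Each tile is in six sets. Sets of the last two kinds have weight at most $4D_0/w\le1$, and any other pair of edges lies in at most one tile. We obtain a $4$-uniform hypergraph $H_1$ on the free edges, with degrees in $[D-12,D]$, where $D=D_0+6$, and with codegrees at most $7$.

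Let $U$ be the set of free edges that belong to lines. Give each line $L$ a set of $\lfloor\gamma|L|\rfloor$ tokens. For each $e\in U$, put $D'=\lceil D^{1-\alpha}\rceil$ hyperedges into $H_2$. Each consists of $e$, one token from each of its two lines, and a new vertex of degree one. Hand out the tokens of each line in cyclic order, so that each $e$ gets $D'$ different ones. Then tokens have degree at most $3D'/\gamma\le D$, and $H_2$ has codegrees at most one.

Lemma~\ref{lem:nibble} gives a matching covering $U$. Add its tiles to $S^+$. Every edge of a line that remains free has consumed a token of that line.
\end{proof}

\subsection{Repairing columns and boxes}

We modify $Q$ in seven steps. In each step there are some tasks, and each task selects a bounded number of tiles of $Q\setminus S$ that have not been \emph{used} in an earlier step. We check that, when options are chosen uniformly at random, each tile is selected $O(\gamma)$ times in expectation. Then Lemma~\ref{lem:choice}, with tiles and lines as resources, gives disjoint selections that meet each line $L$ in $O(\gamma|L|)$ edges. So at all times,
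\begin{equation}\label{eq:sparse}
\text{only $O(\gamma|L|)$ edges of any line $L$ are free in $Q$ or lie in used tiles.}
\end{equation}
We allow a symbol to \emph{wait} in a strip without occupying a cell. From the end of Step~1 onward, every symbol occurs exactly once in each column and each box, if waiting symbols are counted.

\smallskip\noindent\emph{Step 1: missing symbols.}
For each stack and symbol $k$, pair the bands whose box is missing $k$ with the columns missing $k$. There are at most $\gamma w$ pairs, and each is a task. For the pair $(a,j)$, select a tile of $Q\setminus S^+$ with symbol $k$, in a strip $(a',j')$ of this stack such that $(a,j')$ and $(a',j)$ are light. There are at least $(\frac{11}{12}-\gamma-\frac{10}{24})w\ge w/3$ options. Erase the tile, and let $k$ wait in $(a,j')$ and $(a',j)$.

Each tile is selected at most $3\gamma$ times in expectation. A box or column has at most $\gamma n$ tasks, so each strip receives $O(\gamma h)$ waiting symbols in expectation. Adding these counts to the resources, we may assume this bound holds outright.

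\smallskip\noindent\emph{Step 2: heavy strips.}
Each empty cell in a heavy strip is a task. For a cell in row $i$ and strip $(a,j)$, choose $k$ from (P5), and select its two spares and $[i,k]_1$. Erase the spares, write $k$ in the cell, and let $k$ wait in $(a',j')$. The tile $[i,k]_1$ stays in place, and we \emph{mark} it.

A tile can be selected only by the $O(\gamma n)$ tasks in its box, column or row, each time with probability $O(1/n)$. For a given $k$, the strip $(a',j')$ determines $(a,j)$, which has $O(\gamma h)$ tasks. Summing over $k$, each strip receives $O(\gamma h)$ waiting symbols in expectation, and again we may assume this outright. Now the heavy strips are full, and nothing waits in them.

\smallskip\noindent\emph{Step 3: balancing the light strips.}
Fix a stack, and let $e(a,j)$ be the number of waiting symbols minus the number of empty cells in $(a,j)$. Then $e$ vanishes on heavy strips, has entries $O(\gamma h)$, and sums to zero in each box and column.

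Write $\mathbf 1_{aj}$ for the indicator of a strip. In each band $a$, pair the positive and negative units of $e$. This expresses $e$ as a sum of vectors $\mathbf 1_{aj}-\mathbf 1_{aj'}$, each of which we regard as an arc $j\to j'$ located in band $a$. The arcs form a digraph on the columns with equal in- and outdegrees, all $O(\gamma n)$. Apply Lemma~\ref{lem:chords}. Locate both arcs of each chord in a random band where its two columns are light. Also give each short cycle a random band $a'$ where all its columns are light. There are always at least $3w/8$ choices.

The arcs of a cycle would sum to zero if they were all located in $a'$. Therefore $e$ is a sum of \emph{rectangles}
\[
\mathbf 1_{aj}-\mathbf 1_{aj'}-\mathbf 1_{a'j}+\mathbf 1_{a'j'}
\]
with light corners, one for each arc with $a\ne a'$. By the Chernoff bound, we may assume that each strip is a corner of $O(\gamma h)$ rectangles.

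A pair $k,k'$ from (P6) removes a rectangle from $e$. To do so, erase the four spares, let $k$ wait in $(a,j')$ and $(a'',j)$, and let $k'$ wait in $(a'',j')$ and $(a',j)$. Each rectangle is now a task. To spread the selections, first choose a column $j^*\ne j,j'$ that is light in bands $a$ and $a'$, from at least $w/2$ options. Split the rectangle into two halves, on columns $j,j^*$ and on $j^*,j'$. Remove the halves with two disjoint pairs from (P6).

Consider a spare of $k$ in $(a_0,j_0)$. A half can select it only if $j_0$ is one of its columns and $k$ has a spare at one of its corners, and then does so with probability $O(1/h)$. We count such halves.
\begin{itemize}
\item If $j_0\in\{j,j'\}$, then either $(a_0,j_0)$ is a corner of the task, or $k$ has a spare at $(a,j^*)$ or $(a',j^*)$. The former applies to $O(\gamma h)$ tasks. The latter has probability $O(1/w)$ for each of $O(\gamma n)$ tasks.
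\item If $j_0=j^*$, which has probability $O(1/w)$, then either $a_0\in\{a,a'\}$ or $k$ has a spare at a corner of the task. There are $O(\gamma n)$ such tasks.
\end{itemize}
The expected number of halves is thus $O(\gamma h)$, as required. After this step, $e=0$ in every stack.

\smallskip\noindent\emph{Step 4: filling the cells.}
In each strip, pair the empty cells with the waiting symbols. For a cell $(i,c)$ paired with $k$, select the three tiles of a witness from (P2). Move $k'$ from $(i',c)$ to $(i,c)$, write $k$ in $(i',c)$, and mark $[i',k]_1$ and $[i,k']_1$.

These three tiles lie, respectively, in the strip of the task, in its band with symbol $k$, and in its segment. By \eqref{eq:sparse}, each of these lines meets $O(\gamma h)$ used tiles and $O(\gamma h)$ tasks. So $\Omega(h)$ options remain, and each tile is selected $O(\gamma)$ times in expectation.

\subsection{Repairing rows}

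The array is now full, and all columns and boxes are correct. A symbol $k$ occurs at most twice in a row $i$. It occurs twice exactly when $[i,k]_1$ is marked, and all marked or unused tiles are still in place. If $k$ is missing from row $i$, then $(i,k)$ is free in $Q$ or lies in a used tile. We work in each band separately.

\smallskip\noindent\emph{Step 5: short cycles.}
Each symbol $k$ occurs $h$ times in the band. Pair the rows $i$ containing it twice with the rows $i'$ missing it. For each pair, draw an arc $i\to i'$ carrying the tile $[i,k]_1$. To \emph{perform} this arc is to move one copy of $k$ from row $i$ to row $i'$. Performing all arcs would correct all rows.

A row has equally many repeated and missing symbols, so in- and outdegrees agree, and they are $O(\gamma n)$. Apply Lemma~\ref{lem:chords}. For each chord between $i$ and $i'$, select unused tiles $[i,k]_1$ and $[i',k]_1$ from (P1). Let the arcs $i\to i'$ and $i'\to i$ carry them, respectively, so that performing both has no net effect. Each chord has $\Omega(n)$ options, and each row meets $O(\gamma n)$ chords, as required.

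The arcs now split into cycles of length two or three. By \eqref{eq:sparse}, only $O(\gamma h)$ arcs enter or leave a given row with a symbol from a given first block.

\smallskip\noindent\emph{Step 6: cycles within blocks.}
Consider a cycle whose arcs $i_m\to i_{m+1}$ have symbols $k^0_m\in K_{t_m}$. Choose a tuple $(k_m)$ from (P3) with $k_m\ne k^0_m$ and with all its tiles unused. Add an arc $i_{m+1}\to i_m$ carrying $[i_{m+1},k_m]_1$, and an arc $i_m\to i_{m+1}$ carrying $[i_m,k_m]_2$. The new arcs have no net effect. By \eqref{eq:sparse} there are $\Omega(h)$ options. By the last sentence of Step~5, each tile is selected $O(\gamma)$ times in expectation.

The $3\ell$ arcs regroup into $\ell$ cycles of length two in layer $1$, and one cycle of length $\ell$ in layer $2$. The tiles on each new cycle satisfy the hypothesis of (P4).

\smallskip\noindent\emph{Step 7: trades.}
For a cycle with tiles $(i_m,c_m,k_m)$, select an unused witness from (P4). Each of its tiles shares a segment, a band and symbol, or a strip with a tile of the cycle. As in Step~4, \eqref{eq:sparse} leaves $\Omega(h)$ options, and each tile is selected $O(\gamma)$ times in expectation.

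For each $m$, interchange $k_m$ and $k'_m$ in the subsquare on rows $i_m,i'_m$ and columns $c_m,c$. This does not change the content of any row, and it puts $k_m$ in cell $(i_m,c)$. Then move each $k_m$ from $(i_m,c)$ to $(i_{m+1},c)$. This performs all arcs of the cycle.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Apply Lemmas~\ref{lem:plant} and~\ref{lem:approx}, followed by Steps 1--7. The trades of Step~7 act on disjoint sets of cells, and only permute entries within strips. So columns and boxes remain correct. Every arc has been performed, so the rows are correct too. No tile of $S$ was ever selected, and the result is a completion of $S$.
\end{proof}

\section{A barrier below $1/4$}\label{sec:barrier}

The idea is to force a set of symbols into a region that is too small to hold them. We first describe a family of partial Sudoku of type $(7,7)$ which is sparse on average, and then combine its members.

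Index rows by $(a,i)\in\Z_7^2$ and columns by $(b,j)\in\Z_7^2$, where $a$ is the band and $b$ is the stack. Let $\kappa\in\{0,\dots,6\}$ be the residue of $a+b$. Call a row, column or box \emph{high} if $i$, $j$ or $\kappa$, respectively, is in $\{0,1,2,3\}$, and \emph{low} if it is in $\{4,5,6\}$. A cell is high if its row, column and box are all high, and low if they are all low.

Give each high cell the color $(i-\kappa,j-\kappa)$ modulo $4$, and each low cell the color $(i-\kappa,j-\kappa)$ modulo $3$. Number the high colors $0,\dots,15$ and the low colors $0,\dots,8$. Each high color occurs exactly once in every high row, column and box, and hence four times in each band and stack. The same holds for low colors, with three in place of four.

Take the $49$ symbols to be the disjoint union of $\Z_{17}$ and $\Z_{32}$. For $\theta\in\Z_{544}$, define a partial Sudoku $S_\theta$ as follows.
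\begin{itemize}
\item A low cell of color $x$ gets the symbol $x+\theta\in\Z_{17}$.
\item A high cell of color $x$ gets the symbol $x+\theta\in\Z_{32}$ if $x\le10$, or if $x=11$ and $17$ divides $\theta$.
\end{itemize}
All other cells are empty. On average over $\theta$, a high row, column or box has a proportion $\frac{188}{17\cdot49}$ of its cells filled, and a low one has $\frac9{49}$. On average, a symbol of $\Z_{17}$ occurs in a proportion $\frac9{17}\cdot\frac37=\frac{27}{119}$ of the boxes of a band or stack, and a symbol of $\Z_{32}$ in at most $\frac{12}{32}\cdot\frac47$. All four numbers are at most $27/119$.

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Write $h=7h'$ and $w=7w'$, where $544$ divides $h'$ and $w'$. Index rows by $(a,a',i,i')$ and columns by $(b,b',j,j')$, where $a',j'\in\Z_{w'}$ and $b',i'\in\Z_{h'}$. The band is $(a,a')$ and the stack is $(b,b')$. For a given cell, put $\theta=i'+j'$ modulo $544$. If $S_\theta$ has symbol $k$ in row $(a,i)$ and column $(b,j)$, fill the cell with $(k,\,i'+b',\,j'+a')$.

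Two cells with the same symbol in one row, column or box agree in all primed coordinates. They therefore have the same $\theta$, and so coincide. Hence this is a partial Sudoku. The value of $\theta$ is equidistributed along each row, column and box. It is also equidistributed when we fix a band or stack together with the last two coordinates of a symbol. By the averages above, the partial Sudoku is $\frac{27}{119}$-dense.

Rows, columns, boxes and cells are called high or low according to their unprimed coordinates. Give each cell the score $g-2$, where $g$ counts how many of its row, column and box are high. Let $T$ be the set of $17n/49$ symbols whose first coordinate is in $\Z_{17}$. In a fractional completion, each symbol collects a weighted score of $3\cdot\frac47n-2n=-\frac27n$. So $T$ collects exactly $-34n^2/343$.

On the other hand, the $27n^2/343$ low cells have score $-2$ and are all filled from $T$. The only cells of positive score are the $64n^2/343$ high cells, which have score $1$. More than $11/16$ of them are filled with symbols outside $T$, so fewer than $20n^2/343$ are empty. Thus $T$ collects less than $(20-54)n^2/343$, a contradiction.
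\end{proof}

\section{Concluding remarks}

Let $\epsilon_{\rm frac}$ be the supremum of those $\epsilon$ for which every $\epsilon$-dense partial Sudoku with $h,w$ sufficiently large has a fractional completion. Define $\epsilon_{\rm exact}$ likewise for exact completion. We have shown that
\[
\tfrac1{12}\le\epsilon_{\rm exact}\le\epsilon_{\rm frac}\le\tfrac{27}{119}.
\]
We do not know either value, or whether they are equal. We expect the lower bound to be the further from the truth. Proposition~\ref{prop:loads} adds a worst-case loss for a row to a worst-case loss for a symbol, and makes no attempt to steer weight away from pairs that suffer both. A sharper treatment of this point seems the most promising route to a better constant. Carrying such a gain over to exact completion would also require better counts in Lemma~\ref{lem:plant}, particularly in (P4).

Finally, the examples of Section~\ref{sec:barrier} can be completed as latin squares when $n$ is large, by \cite{ABLP}. So the box condition is essential to the obstruction.

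\end{document}
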